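\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
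\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}

\title{Gaeta's Theorem for Schubert degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} Gorla showed that a scheme of the expected codimension defined
by the minors of one size of a homogeneous matrix is obtained from a linear
variety by G-biliaisons of positive height. We prove the same for every
generically Gorenstein scheme of the expected codimension defined by Schubert
rank conditions on rectangular or alternating homogeneous matrices. This covers
mixed ladders, Pfaffians, and quiver loci of type $A$. The entries need not be
general, and their degrees and the characteristic are arbitrary. We show that
the statement fails if ``generically Gorenstein'' is omitted, and that it fails
for symmetric matrices.

\section*{Introduction}

Gaeta's Theorem says that an arithmetically Cohen-Macaulay scheme of codimension
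two in projective space is linked in finitely many steps to a complete
intersection (\cite{Ga}, \cite{PS}). Such a scheme is defined by maximal minors,
and in this form the theorem has been carried over to higher codimension.
Kleppe, Migliore, Mir\'o-Roig, Nagel and Peterson \cite{KMMNP} showed that
schemes of the expected codimension defined by maximal minors are glicci, that
is, G-linked in finitely many steps to a complete intersection. Hartshorne
\cite{Ha} showed that they are obtained from a linear variety by ascending
elementary G-biliaisons. Gorla \cite[Theorem~3.1]{Go} reached the same
conclusion for minors of any one size. In these theorems the entries of the
matrix are arbitrary forms, but only one rank condition is imposed.

For several rank conditions, the results known to us require the entries to be
indeterminates or general forms. Ascending G-biliaisons were constructed for
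mixed ladders of indeterminates and of general forms in \cite{GoL}, and for
Pfaffian ladders of indeterminates in \cite{DG}. Klein and Rajchgot \cite{KlR}
proved that matrix Schubert varieties and equioriented quiver loci of type $A$
are glicci, and Neye \cite{Ne} did so for standard graded Kazhdan-Lusztig
ideals. These arguments do not specialize, because the auxiliary ideals that
they use may lose height while the given ideal does not. Gorla avoids this in
\cite{Go} by general row operations, which do not preserve Schubert conditions.
In another direction, Somasundaram \cite{So} has recently proved that
arithmetically Cohen-Macaulay schemes of dimension at most one are glicci. The
existence of ascending G-biliaisons is a strictly stronger property: it fails
for a glicci set of points in $\PP^3$ \cite[Example~7.7]{HSS}.

In this paper we allow arbitrary Schubert conditions and arbitrary entries at
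the same time. Our main result is Theorem~\ref{main}. It implies that {\em every
Schubert degeneracy locus of the expected codimension, for rectangular or
alternating matrices, is obtained from a linear variety by ascending elementary
biliaisons, and these can be chosen to be G-biliaisons if the locus is
generically Gorenstein or determinantal}. The number of steps is at most the
number of entries. The determinantal case is Gorla's theorem. Instead of
deleting a row and a column, we replace the entries of a suitable row by general
forms of smaller degree. This operation preserves the expected codimension.

Section~1 contains the definitions and describes the transversal slices of
matrix Schubert varieties. Its outcome is Proposition~\ref{linear}, which finds
the row to be replaced. Section~2 does not refer to matrices. There we show that
two specializations of an ideal which is linear in a group of variables are
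related by an elementary biliaison (Theorem~\ref{pencil}). The link between
biliaison and ideals which are linear in one variable is due to Klein and
Rajchgot \cite{KlR}, and our proof uses the direct image technique of Kempf,
Lascoux and Weyman \cite{We}. In Section~3 we prove the main theorem and
determine its limits. Example~\ref{fat} shows that two rank conditions are
enough to make the generically Gorenstein hypothesis indispensable.
Example~\ref{ribbon} shows that the theorem does not extend to symmetric
matrices, hence not to Schubert varieties of all Lie types.

\section{Degeneracy loci}

Throughout, $K$ is an algebraically closed field of any characteristic,
$R=K[x_0,\ldots,x_r]$ and $\MM=(x_0,\ldots,x_r)$. Schemes $X\subseteq\PP^r$ are
nonempty, and $I_X$ is the saturated ideal of $X$. We write ACM for
arithmetically Cohen-Macaulay and $G_0$ for generically Gorenstein.

\begin{defn}\label{bil}
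Let $X,X'\subset\PP^r$ be ACM of codimension $c$. Then $X$ is obtained from $X'$
by an {\em elementary biliaison of height $h$} on $Y$ if $Y$ is an ACM scheme of
codimension $c-1$ containing $X$ and $X'$, and
$$I_X/I_Y\cong (I_{X'}/I_Y)(-h).$$
It is a {\em G-biliaison} if $Y$ is $G_0$, and it is {\em ascending} if $h>0$.
\end{defn}

An elementary G-biliaison is an even G-liaison \cite{Ha}. Some authors allow
$h=0$ in an ascending biliaison. We require $h>0$, as in the proof of
\cite[Theorem~3.1]{Go}.

Let $V$ be a finite product of spaces of rectangular matrices and spaces of
alternating matrices. Let $B$ be the group which acts on each factor by
rescaling rows and columns, and by adding multiples of rows and columns to later
ones. On an alternating factor the same operation is applied to rows and to
columns. A {\em Schubert variety} is an irreducible closed $B$-stable subset
$Z\subseteq V$. It is a product of varieties
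$$Z_w=\{L\;|\;\rk L_{[p],[q]}\leq\rk w_{[p],[q]}\ \mbox{ for all } p,q\},$$
one in each factor. Here $w$ is a fixed matrix of that factor, and $L_{[p],[q]}$
consists of the first $p$ rows and the first $q$ columns of $L$.

\begin{thm}[Fulton; Marberg, Pawlowski]\label{FMP}
Schubert varieties are Cohen-Macaulay. In a rectangular factor, the ideal of
$Z_w$ is generated by the minors of size $1+\rk w_{[p],[q]}$ of the submatrices
$L_{[p],[q]}$. In an alternating factor, it is generated by Pfaffians of
principal submatrices.
\end{thm}

See \cite{Fu} for the rectangular case and \cite{MP} for the alternating case.
In the latter, Cohen-Macaulayness follows from the shellable initial complexes
of \cite{MP}, as noted in \cite{PSD}.

\begin{notat}\label{alt}
To treat all factors together, we replace a rectangular matrix $L$ by
$\left[\begin{smallmatrix}0&L\\-L^T&0\end{smallmatrix}\right]$ and arrange the
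factors along the diagonal. Then $V$ is a space of alternating $N\times N$
matrices. The set $\{1,\ldots,N\}$ is divided into {\em blocks}, two for each
rectangular factor and one for each alternating factor. The group $B$ consists
of the invertible lower triangular block diagonal matrices, and
$b\cdot L=bLb^T$. The ideal of any Schubert variety is now generated by
principal Pfaffians. A pair $\{k,l\}$ is a {\em position} if the entry $(k,l)$
does not vanish identically on $V$.

Let $D$ be a standard graded $K$-algebra. A matrix $M\in V(D)$ is {\em
homogeneous} if there is $a\in\QQ^N$ such that $M_{kl}$ is homogeneous of degree
$a_k+a_l$ for all $k,l$. Zero entries and constant entries are allowed. We write
$M(0)\in V$ for the reduction of $M$ modulo $D_+$.
\end{notat}

A morphism of affine $K$-schemes of finite type is {\em l.c.i.}\ if in one,
equivalently in every, factorization into a closed immersion and a smooth
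morphism, the immersion is regular. Smooth morphisms and compositions of l.c.i.\
morphisms are l.c.i. If $g\circ f$ is l.c.i.\ and $g$ is smooth, then $f$ is
l.c.i. For these facts see \cite[Tag~068E]{St}.

\begin{defn}\label{locus}
Let $Z\subseteq V$ be a Schubert variety and $X\subseteq\PP^r$ a scheme.
\begin{enumerate}
\item $X$ is a {\em degeneracy locus} for $Z$ if $I_X$ is generated by the
equations of $Z$ evaluated at a homogeneous matrix $M\in V(R)$, and $X$ has the
{\em expected codimension} $\codim(Z,V)$.
\item $X$ is {\em of Schubert type}, or {\em modelled on $Z$}, if there is a
homogeneous matrix $M\in Z(R/I_X)$ such that the corresponding morphism
$\Spec R/I_X\to Z$ is l.c.i.
\end{enumerate}
\end{defn}

Schemes of Schubert type are ACM by Theorem~\ref{FMP}. They form the class in
which our induction runs. Part (i) of the next lemma, with $s=0$, shows that a
degeneracy locus for $Z$ is modelled on $Z$.

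\begin{lemma}\label{lci}
Let $S=K[v_1,\ldots,v_e]$ and let $A=S/P$ be a Cohen-Macaulay domain. Let
$I\subseteq\MM$ be a homogeneous ideal, and $\varphi:S\to R$ a $K$-algebra
homomorphism with $\varphi(P)\subseteq I$. Set $s=\hgt I-\hgt P$.
\begin{itemize}
\item[(i)] If $I$ is generated by $\varphi(P)$ and $s$ further elements, then
$\Spec R/I\to\Spec A$ is l.c.i.
\item[(ii)] Assume that this morphism is l.c.i., that
$P\subseteq(v_1,\ldots,v_e)^2$, that all $\varphi(v_j)$ lie in $\MM$, and that
$\varphi(P)R$ is homogeneous. Then $I=\varphi(P)R+(f_1,\ldots,f_s)$ for some
forms $f_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $\mathfrak a$ of $A\otimes_KR\to R/I$ has height $e+s$ in the
Cohen-Macaulay domain $A\otimes_KR$. It contains the $e$ elements
$v_j-\varphi(v_j)$, and the quotient by these is $R/\varphi(P)R$. In case (i),
$\mathfrak a$ is generated by $e+s$ elements, hence locally by a regular
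sequence.

In case (ii), let $\mathfrak n=(v_1,\ldots,v_e)+\MM$. As $R/I$ is graded,
$\mathfrak a_{\mathfrak n}$ has height $e+s$, so it has $e+s$ minimal
generators. The $v_j-\varphi(v_j)$ are linearly independent modulo
$\mathfrak n^2$, hence modulo $\mathfrak{na}$. Therefore $I/\varphi(P)R$ needs
$s$ generators at $\MM$, and the graded Nakayama Lemma applies.
\end{proof}

We next introduce transversal slices. For a permutation matrix they are the
Kazhdan-Lusztig varieties, which go back to \cite{KL}.

\begin{notat}\label{slices}
A {\em matching} $\pi$ is a set of pairwise disjoint positions. We write
$\pi(k)=l$ if $\{k,l\}\in\pi$, and $\pi(k)=\infty$ if $k$ is unmatched. Let
$E_\pi\in V$ have the entry $1$ at $(k,l)$ for $\{k,l\}\in\pi$, $k<l$, and zeros
elsewhere above the diagonal. A position $\{k,l\}$ is {\em free} if $l<\pi(k)$
and $k<\pi(l)$. A position which is neither free nor in $\pi$ is {\em bound}. It
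can be written as $\{k,l\}$ with $l>\pi(k)$, and then $l$ and $\pi(k)$ lie in
the same block.

Let $\Sigma_\pi$ be the affine space of matrices that agree with $E_\pi$ outside
the free positions. Its coordinates are the free entries $v_{kl}$. If
$E_\pi\in Z$, the {\em slice} $Z_\pi$ is the scheme $Z\cap\Sigma_\pi$.

A {\em weight} is a vector $\omega\in\QQ^N$ with $\omega_k+\omega_l=0$ for
$\{k,l\}\in\pi$. It grades $K[\Sigma_\pi]$ and $K[Z_\pi]$ by
$\deg v_{kl}=\omega_k+\omega_l$. Indeed, the Pfaffian on a set of indices $U$ is
homogeneous of degree $\sum_{k\in U}\omega_k$. The {\em positive weight} has
$\omega_k=\pi(k)-k$ for matched $k$ and $\omega_k=N$ otherwise. It gives every
free coordinate a positive degree. So the torus $T_\pi$ of diagonal matrices
fixing $E_\pi$ has a one-parameter subgroup which contracts $\Sigma_\pi$ to
$E_\pi$.
\end{notat}

\begin{lemma}\label{normalform}
Let $M\in V(D)$ be homogeneous with respect to $a\in\QQ^N$. Then there is a
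matching $\pi$ such that $a$ is a weight and $M=b\cdot M'$, where $b\in B(D)$,
and $M'\in\Sigma_\pi(D)$ is homogeneous with respect to $a$ and has
$M'(0)=E_\pi$.
\end{lemma}

\begin{proof}
By {\em adding $f$ times $k$ to $l$} we mean adding $f$ times row and column $k$
to row and column $l$. This is an operation of $B(D)$ if $k<l$ lie in the same
block, and it preserves homogeneity if $\deg f=a_l-a_k$.

Let $k$ be the first nonzero row of $M(0)$, and let its first nonzero entry be
in column $l$. Adding constant multiples of $l$ to later indices, we clear the
rest of row $k$ of $M(0)$. Adding constant multiples of $k$ to later indices, we
then clear the rest of row $l$. These operations preserve homogeneity, since the
entries involved have degree $0$. We rescale, match $k$ with $l$, and repeat
with the remaining indices. In the end $M(0)=E_\pi$, so $a$ is a weight.

Now consider the bound positions $\{k,l\}$, $l>\pi(k)$, in order of increasing
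degree. Adding $\pm M_{kl}$ times $\pi(k)$ to $l$ clears the position $\{k,l\}$.
All other entries change by elements of $M_{kl}D_+$, so only entries of larger
degree are affected. Thus all bound positions can be cleared.
\end{proof}

For $D=K$ the lemma shows that each $B$-orbit contains some $E_\pi$. In
particular there are finitely many orbits.

\begin{lemma}\label{slice}
Let $Z$ be a Schubert variety containing $E_\pi$.
\begin{itemize}
\item[(i)] The action map $B\times Z_\pi\to Z$ is smooth, and the inclusion
$Z_\pi\to Z$ is l.c.i.
\item[(ii)] If $L\in\Sigma_\pi$ and $L\neq E_\pi$, then
$\dim B\cdot L>\dim B\cdot E_\pi$.
\item[(iii)] $Z_\pi$ is integral and Cohen-Macaulay, of dimension
$\dim Z-\dim B\cdot E_\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mu:B\times\Sigma_\pi\to V$ be the action map. For a bound position
$\{k,l\}$ with $l>\pi(k)$, adding a multiple of $\pi(k)$ to $l$ changes $E_\pi$
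in that position only. Rescaling a matched index $k$ changes it only in
$\{k,\pi(k)\}$. So $d\mu$ is onto at $(1,E_\pi)$. The locus where $\mu$ is not
smooth has the form $B\times\Sigma'$, with $\Sigma'$ closed and $T_\pi$-stable.
It is empty because $E_\pi\notin\Sigma'$. Since $\mu^{-1}(Z)=B\times Z_\pi$, the
first claim follows. The inclusion is a section of $B\times Z_\pi\to Z_\pi$
followed by $\mu$, so it is l.c.i.

(ii) Order the pairs $(k,l)$ componentwise, and let $(k,l)$ be minimal among
those where $L$ and $E_\pi$ differ. As $\{k,l\}$ is free, the last row and column
of $(E_\pi)_{[k],[l]}$ vanish. Hence $\rk L_{[k],[l]}=\rk(E_\pi)_{[k],[l]}+1$.
So the minimal pairs where the entries of $L$ and $E_\pi$ differ are the minimal
pairs where these ranks differ, and they depend only on the orbit of $L$. In
particular $L\notin B\cdot E_\pi$. Since $E_\pi$ lies in the closure of
$T_\pi\cdot L$, we obtain (ii). We also see that points other than $E_\pi$ on
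two different coordinate axes of $\Sigma_\pi$ lie in different orbits.

(iii) By (i) and Theorem~\ref{FMP}, $Z_\pi$ is reduced and Cohen-Macaulay.
Preimages under $\mu$ preserve codimension, and $B\cdot E_\pi$ meets
$\Sigma_\pi$ only in $E_\pi$. This gives the dimension.

We claim that $Z$ is normal. By Serre's criterion it suffices to show that $Z$
is smooth at $E_\sigma$ whenever $B\cdot E_\sigma$ has codimension one in $Z$.
Then $Z_\sigma$ is a reduced $T_\sigma$-stable curve. Let $\chi_k$ be the $k$-th
diagonal entry, as a character of $T_\sigma$. The relations among the $\chi_k$
are generated by $\chi_k+\chi_{\sigma(k)}=0$. So the characters $\chi_k+\chi_l$
of two different free positions are either independent or opposite, and the
positive weight excludes the second case. Therefore $Z_\sigma$ is a union of
coordinate axes. By (ii), its points other than $E_\sigma$ lie in the dense
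orbit of $Z$, so there is only one axis. The claim follows from (i).

Hence $Z_\pi$ is normal. It is connected since its ring is positively graded, so
it is integral.
\end{proof}

\begin{exs}\label{examples}
The following are of Schubert type whenever they have the expected codimension.

(i) Schemes defined by the $t\times t$ minors of a homogeneous matrix, by the
$2t$-Pfaffians of a homogeneous alternating matrix, or by any conditions $Z_w$.
Since $V$ may have several factors, the same holds for intersections of such
schemes.

(ii) Schemes defined by minors of mixed size in a two-sided ladder of a
homogeneous matrix. By a result of Escobar, Fink, Rajchgot and Woo (see
\cite{Ro}), the corresponding ideal for a ladder of indeterminates is the ideal
of a slice $Z_\pi$. Here $\pi$ is a $321$-avoiding permutation whose free
positions form the ladder. No entry $1$ of such a permutation matrix has free
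positions both in its row and in its column. So a homogeneous ladder extends to
a homogeneous matrix in $\Sigma_\pi(R)$.

(iii) Quiver loci of type $A$, with any orientation. Place graded free
$R$-modules at the vertices and maps of degree zero along the arrows. Let $X$ be
defined by the equations of an orbit closure $\Omega$ in the space of
representations. By the two main theorems of \cite{KiR}, $\Omega$ is the target
of a smooth projection from an open subset of an orbit closure
$\widetilde\Omega$ for a bipartite quiver, and $\widetilde\Omega$ is isomorphic
to a slice $Z_\pi$. Inserting identity maps gives a section of the projection.
The isomorphism assembles the maps and two identity blocks into one matrix, so
it preserves homogeneity. All the morphisms in
$\Spec R/I_X\to\Omega\to\widetilde\Omega\cong Z_\pi\to Z$ are l.c.i.
\end{exs}

The next definition isolates the property of slices that produces biliaisons.

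\begin{defn}\label{deflinear}
Let $S=K[y,\xi]$ be a polynomial ring in two finite sets of variables. The {\em
$\xi$-degree} is the grading with $\deg y_j=0$ and $\deg\xi_j=1$. An ideal
$P\subseteq(y,\xi)$ of height $c\geq1$ is {\em $\xi$-linear} if it is
homogeneous for this grading and $S/P$ has a graded free resolution
$$0\lra F_c\lra\cdots\lra F_1\lra F_0=S$$
in which every $F_i$ is generated in degrees $\geq0$, the module $F_1$ in
degrees $\leq1$, and the module $F_c$ in degrees $\geq1$.
\end{defn}

\begin{rmks}\label{criterion}
(i) Let $P$ be homogeneous for the $\xi$-degree and for a positive grading of
the variables, and generated in $\xi$-degrees $\leq1$. Let $P_0=P\cap K[y]$. If
$S/P$ and $K[y]/P_0$ are Cohen-Macaulay and $\hgt P_0<\hgt P$, then $P$ is
$\xi$-linear. Indeed, the part of $\xi$-degree $0$ of the minimal resolution of
$S/P$ is the minimal resolution of $K[y]/P_0$, which has length less than $c$.

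(ii) If $P$ is $\xi$-linear and $\tau_1,\ldots,\tau_s$ are new variables of
$\xi$-degree $0$, then $P+(\tau_1,\ldots,\tau_s)$ is $\xi$-linear. To see this,
tensor with the Koszul complex.
\end{rmks}

\begin{prop}\label{linear}
Let $Z_\pi$ be a slice of positive dimension. There are a weight $\varepsilon$
and a presentation $K[Z_\pi]=S/P$, where $S=K[y,\xi]$ is the polynomial ring on
some of the free coordinates, such that $\varepsilon$ induces the $\xi$-degree,
$P\subseteq(y)\cap(y,\xi)^2$, and one of the following holds.
\begin{itemize}
\item[(a)] $P$ is $\xi$-linear.
\item[(b)] There is a smooth morphism from $Z_\pi$ to a slice
$\overline Z_{\overline\pi}$ of smaller dimension, in a space of matrices with
one or two indices deleted. It respects the gradings given by all weights.
\end{itemize}
\end{prop}

\begin{proof}
Let $A=K[Z_\pi]$. Choose free coordinates whose classes form a basis of the
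cotangent space of $Z_\pi$ at $E_\pi$, and let $S$ be the polynomial ring on
them. Since $A$ is positively graded, $A=S/P$, and $P$ lies in the square of the
ideal of the variables.

Let $i$ be the smallest index that occurs in a chosen coordinate. If $i$ is
matched, then $\pi(i)$ occurs in no chosen coordinate, because a free position
$\{\pi(i),l\}$ has $l<i$. Set $\varepsilon_i=1$, set $\varepsilon_{\pi(i)}=-1$
if $i$ is matched, and set $\varepsilon_k=0$ for all other $k$. Let $\xi$ be the
chosen coordinates which involve $i$, and $y$ the others. Then $\varepsilon$
induces the $\xi$-degree.

Every free coordinate is equal in $A$ to an element of $S$ which has the same
degree for all weights. This defines a graded retraction $K[\Sigma_\pi]\to S$,
which maps the ideal of $Z_\pi$ onto $P$. A principal Pfaffian has degree at
most $1$ for $\varepsilon$. So $P$ is generated in $\xi$-degrees $\leq1$. As
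$P\subseteq(y,\xi)^2$, it follows that $P\subseteq(y)$.

Consider the part $A_0=K[y]/P_0$ of $\xi$-degree $0$. It is a subring of $A$, so
it is a domain by Lemma~\ref{slice}. It is also the quotient of $A$ by all free
coordinates involving $i$ or $\pi(i)$. Delete these indices from $V$ and $\pi$
to get $\overline V$ and $\overline\pi$, and embed $\overline V$ in $V$ by
copying the deleted rows and columns from $E_\pi$. Then
$\Spec A_0=Z\cap\Sigma_{\overline\pi}$. The irreducible components of
$Z\cap\overline V$ are Schubert varieties of $\overline V$. Since $\Spec A_0$ is
irreducible, it coincides as a set with $\overline Z_{\overline\pi}$ for one of
these components $\overline Z$. Both schemes are reduced, so
$A_0=K[\overline Z_{\overline\pi}]$. In particular $A_0$ is Cohen-Macaulay.

If $P=P_0S$, then $A=A_0[\xi]$ and (b) holds. Otherwise the prime $P_0S$ is
strictly contained in the prime $P$, and (a) holds by
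Remark~\ref{criterion}(i).
\end{proof}

\section{Pencils of specializations}

In this section $P\subset S=K[y,\xi]$ is any $\xi$-linear ideal of height
$c\leq r$, and $F_\bullet$ is a resolution as in Definition~\ref{deflinear}. We
set $d=r+1-c\geq1$. We use the following case of generic perfection
\cite[Theorem~3.5]{BV}.

\begin{thm}\label{perfect}
Let $S\to T$ be a homomorphism to a polynomial ring over $K$, such that $PT$ is
a proper ideal of height at least $c$. Then $F_\bullet\otimes_ST$ resolves
$T/PT$, and this ring is Cohen-Macaulay of pure codimension $c$.
\end{thm}

\begin{defn}\label{special}
A {\em specialization} of $P$ is a $K$-algebra homomorphism $\varphi:S\to R$
with the following properties.
\begin{enumerate}
\item Each variable is mapped to a form in $\MM$, possibly zero.
\item The ideal $P$ becomes homogeneous when the variables in $\ker\varphi$ are
set to zero and each other variable is given the degree of its image.
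\item The ideal $I=\varphi(P)R$ has height $c$.
\end{enumerate}
\end{defn}

Fix a specialization $\varphi$. Then $I=I_X$ for an ACM scheme $X$ of
codimension $c$. Let $\Lambda=\{j\;|\;\varphi(\xi_j)\neq0\}$, and let
$d_j=\deg\varphi(\xi_j)$ for $j\in\Lambda$.

\begin{lemma}\label{nonempty}
The set $\Lambda$ is not empty.
\end{lemma}

\begin{proof}
Otherwise $F_\bullet\otimes_SR$ is a direct sum of complexes, according to the
$\xi$-degrees of the generators. The summand of degree $0$ resolves $R/I$ and
has length less than $c=\hgt I$. This is impossible.
\end{proof}

\begin{notat}\label{lower}
Fix an integer $h$ with $1\leq h\leq\min_{j\in\Lambda}d_j$. Let $u_j$ be a
general form of degree $d_j-h$ for $j\in\Lambda$, and let $u_j=0$ otherwise.
Define $\varphi':S\to R$ by $\varphi'(y)=\varphi(y)$ and $\varphi'(\xi_j)=u_j$.
The ideal $I'=\varphi'(P)R$ is homogeneous. {\em We assume that $I'\neq R$.}
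This holds if $P\subseteq(y)$, or if $h<\min d_j$.
\end{notat}

\begin{prop}\label{xprime}
The ideal $I'$ is the saturated ideal of an ACM scheme $X'$ of codimension $c$.
If $X$ is $G_0$, then so is $X'$.
\end{prop}

\begin{proof}
Let $\lambda=|\Lambda|$. In $P$, substitute $\varphi(y)$ for $y$, and $0$ for
the $\xi_j$ with $j\notin\Lambda$. Let $C$ be the quotient of
$R[\xi_j\;|\;j\in\Lambda]$ by the resulting ideal. It is positively graded by
$\deg\xi_j=d_j$, and
$$C/(\xi_j-\varphi(\xi_j))_{j\in\Lambda}=R/I,\qquad
C/(\xi_j-u_j)_{j\in\Lambda}=R/I'.$$
The elements $\xi_j-\varphi(\xi_j)$ are homogeneous of positive degree, so
$\dim C\leq d+\lambda$. By Theorem~\ref{perfect}, $C$ is Cohen-Macaulay of pure
dimension $d+\lambda$, and these elements form a regular sequence.

Let $U=\prod_{j\in\Lambda}R_{d_j-h}$. The evaluation map
\begin{equation}\label{eval}
(\Aff^{r+1}\setminus0)\times U\lra(\Aff^{r+1}\setminus0)\times\Aff^\lambda,
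\qquad(x,u)\mapsto(x,u(x))
\end{equation}
is a surjection of vector bundles. Hence, for a closed subset
$H\subseteq\Aff^{r+1}\times\Aff^\lambda$ and general $u\in U$,
\begin{equation}\label{bertini}
\dim\{x\neq0\;|\;(x,u(x))\in H\}\leq\dim H-\lambda.
\end{equation}
For $H=\Spec C$ we get $\dim R/I'\leq d$. The first claim follows from
Theorem~\ref{perfect}.

Assume that $X$ is $G_0$, and let $H$ be the non-Gorenstein locus of $C$. It is
defined by a homogeneous ideal. The regular sequence above cuts it in the
non-Gorenstein locus of $R/I$, so $\dim H<d+\lambda$. Let $\qq\subset C$ be the
preimage of a minimal prime of $R/I'$. By (\ref{bertini}), $C_\qq$ is
Gorenstein. It has dimension $\lambda$, and the $\xi_j-u_j$ are a system of
parameters in it. So $(R/I')_\qq$ is Gorenstein.
\end{proof}

\begin{rmk}\label{smooth}
In characteristic zero we also have $\dim\Sing X'\leq\dim\Sing X$, where
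$\dim\emptyset=-1$. Indeed, $C$ is regular wherever $R/I$ is, so the singular
locus $H$ of $C$ has dimension at most $\dim\Sing X+1+\lambda$. The preimage of
$\Spec C\setminus H$ under (\ref{eval}) is smooth, and so is its general fiber
over $U$. Now apply (\ref{bertini}).
\end{rmk}

We join $X$ and $X'$ by a pencil. Let $z_0,z_1$ be coordinates on
$\PP^1_R=\Spec R\times\PP^1$. The substitution
\begin{equation}\label{subst}
y\mapsto\varphi(y),\qquad\xi_j\mapsto z_0\varphi(\xi_j)+z_1u_j
\end{equation}
turns $P$ into the ideal of a subscheme $W\subset\PP^1_R$. This ideal is also
homogeneous for the grading of $R$ extended by $\deg z_0=0$ and $\deg z_1=h$.
Let $\Spec\wD$ be the part of $W$ where $z_0\neq0$. Then $\wD$ is a positively
graded quotient of $R[z]$, where $z=z_1/z_0$.

\begin{thm}\label{pencil}
The scheme $X$ is obtained from $X'$ by an elementary biliaison of height $h$ on
a scheme $Y$. Over the complement of $V(I')$, the projection induces an
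isomorphism from $\Spec\wD$ to $\Spec R/I_Y$. If $X$ is $G_0$, then so is $Y$.
\end{thm}

\begin{proof}
The equations $z_1=0$ and $z_0=0$ cut out $\Spec R/I$ and $\Spec R/I'$ on $W$.
In particular $\wD/z\wD=R/I$, so $\dim\wD\leq d+1$. By
Proposition~\ref{xprime}, $\dim W\leq d+1$. We apply Theorem~\ref{perfect} on
the two standard charts. It shows that $W$ is Cohen-Macaulay of pure dimension
$d+1$, and that (\ref{subst}) turns $F_\bullet$ into a resolution
$$0\lra\F_c\lra\cdots\lra\F_1\lra\OO_{\PP^1_R}\lra\OO_W\lra0.$$
Here each summand $S(-a)$ has become $\OO(-a)$.

The summands of $\F_1$ are $\OO$ and $\OO(-1)$, so $H^1(\F_1)=0$. Since $H^2$
vanishes on $\PP^1_R$, we get $H^1(\I_W)=0$ and $H^1(\OO_W)=0$. Therefore
$$H^0(\OO_W)=R/J,\qquad\mbox{where }J=H^0(\I_W)\subseteq I\cap I'.$$
The ideal $J$ is homogeneous, and $V(J)$ is the image of $W$. So
$\hgt J\geq c-1$.

The total \v Cech complex of $\F_\bullet$ for the standard cover is a bounded
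complex of flat $R$-modules. Its only cohomology is $R/J$, in degree $0$.
Tensoring it with $K=R/\MM$ gives
$$\Tor_c^R(R/J,K)=\mathbb H^{-c}(\PP^1_K,\F_\bullet\otimes K)
\subseteq H^0(\PP^1_K,\F_c\otimes K).$$
The last group is zero, because all summands of $\F_c$ have negative degree. So
$R/J$ has projective dimension at most $c-1$. It follows that $J=I_Y$ for an ACM
scheme $Y$ of codimension $c-1$.

The zero loci of $z_0$ and $z_1$ on $W$ have dimension $d$, so neither is a zero
divisor. We obtain exact sequences
$$0\to\OO_W(-1)\stackrel{z_1}{\lra}\OO_W\to\OO_{\Spec R/I}\to0,$$
$$0\to\OO_W(-1)\stackrel{z_0}{\lra}\OO_W\to\OO_{\Spec R/I'}\to0.$$
Taking global sections, we see that $z_1$ maps $H^0(\OO_W(-1))$ isomorphically
onto $I/J$, and $z_0$ maps it isomorphically onto $I'/J$. These maps have
degrees $h$ and $0$. Hence $I/J\cong(I'/J)(-h)$.

For $g\in I'$, the part of $W$ where $g\neq0$ does not meet $z_0=0$. So
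$(R/J)_g=H^0(\OO_W)_g=\wD_g$, which is the second claim. No minimal prime of $J$
contains $I'$. Thus the local rings of $R/J$ at its minimal primes are local
rings of $\wD$ at minimal primes.

Assume that $X$ is $G_0$, and let $\pp$ be a minimal prime of $\wD$. It is
homogeneous, so $\dim\wD/(\pp,z)=d$. Hence $\pp$ lies in a minimal prime $\qq$
of $z\wD$. The ring $\wD_\qq/(z)=(R/I)_\qq$ is Gorenstein and $z$ is a regular
element. So $\wD_\qq$ and its localization $\wD_\pp$ are Gorenstein.
\end{proof}

\section{The Theorem of Gaeta for Schubert conditions}

Following \cite{Go}, we call $X$ {\em determinantal} if it has codimension
$(m-t+1)(n-t+1)$ and $I_X$ is the ideal $I_t(M)$ of $t\times t$ minors of an
$m\times n$ matrix $M$. Here $M$ is only required to be {\em $t$-homogeneous},
which means that its minors of size at most $t$ are forms. Part (iii) below is
\cite[Theorem~3.1]{Go}. We include it to show that the same construction yields
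it.

\begin{thm}\label{main}
Let $X\subseteq\PP^r$ be a scheme of codimension $c$.
\begin{itemize}
\item[(i)] If $X$ is modelled on a Schubert variety $Z$, then $X$ is obtained
from a linear variety by at most $\dim Z+c$ ascending elementary biliaisons.
\item[(ii)] If moreover $X$ is generically Gorenstein, then all of them can be
chosen to be G-biliaisons.
\item[(iii)] If $X$ is determinantal, then it is obtained from a linear variety
by at most $t-1+c$ ascending elementary G-biliaisons.
\end{itemize}
\end{thm}

\begin{proof}
First let $I_X=(f_1,\ldots,f_c)$ be a complete intersection with
$\deg f_c\geq2$. Apply Theorem~\ref{pencil} to $P=(y_1,\ldots,y_{c-1},\xi_1)$
with $h=\deg f_c-1$. This replaces $f_c$ by a linear form. So a complete
intersection is obtained from a linear variety by at most $c$ ascending
elementary G-biliaisons.

(i) and (ii). Let $D=R/I_X$, let $M\in Z(D)$ be as in
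Definition~\ref{locus}(2), and set
$$e=\dim Z-\dim B\cdot M(0).$$
We show by induction on $e$ that $X$ is obtained from a complete intersection by
at most $e$ ascending elementary biliaisons, which are G-biliaisons if $X$ is
$G_0$.

Write $M=b\cdot M'$ as in Lemma~\ref{normalform}, with matching $\pi$ and weight
$a$. By Lemma~\ref{slice}, $\dim Z_\pi=e$. The composition of
$(b,M'):\Spec D\to B\times Z_\pi$ with the smooth morphism $B\times Z_\pi\to Z$
is l.c.i. Hence $(b,M')$ is l.c.i., and so is $M':\Spec D\to Z_\pi$. If $e=0$,
then $Z_\pi=\Spec K$, and $X$ is a complete intersection by
Lemma~\ref{lci}(ii).

Let $e>0$ and apply Proposition~\ref{linear}. In case (b), the composition
$\Spec D\to Z_\pi\to\overline Z_{\overline\pi}\to\overline Z$ is l.c.i. It is
given by a homogeneous matrix with value $E_{\overline\pi}$ at the origin. So
$X$ is modelled on $\overline Z$ with a smaller value of $e$, and we are done by
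induction.

In case (a), lift the map $S\to D$ given by $M'$ to a homomorphism
$\varphi:S\to R$ which is graded for $a$. It sends the variables into $\MM$. By
Lemma~\ref{lci}(ii),
$$I_X=\varphi(P)R+(f_1,\ldots,f_s),\qquad c=\hgt P+s.$$
The ideal $P+(\tau_1,\ldots,\tau_s)$ is $\xi$-linear by
Remark~\ref{criterion}(ii). Setting $\varphi(\tau_j)=f_j$ gives a specialization
of it. We use Notation~\ref{lower} with $h=\min_{j\in\Lambda}d_j$. The ideal
$$I'=\varphi'(P)R+(f_1,\ldots,f_s)$$
is proper because $P\subseteq(y)$. By Proposition~\ref{xprime} and
Theorem~\ref{pencil}, it defines a scheme $X'$ of codimension $c$, from which
$X$ is obtained by an elementary biliaison of height $h>0$. If $X$ is $G_0$,
then this is a G-biliaison and $X'$ is $G_0$.

By Lemma~\ref{lci}(i) and Lemma~\ref{slice}(i), the morphism
$\Spec R/I'\to Z_\pi\to Z$ induced by $\varphi'$ is l.c.i. The corresponding
matrix $M''$ is homogeneous, since $\varphi'$ is graded for the weight
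$a-h\varepsilon$. So $X'$ is modelled on $Z$. By the choice of $h$, some $u_j$
is a nonzero constant. Thus $M''(0)$ is a point of $Z_\pi$ other than $E_\pi$,
and its orbit has larger dimension by Lemma~\ref{slice}(ii). The induction
hypothesis applies to $X'$.

(iii) We show by induction on $t$ that $t-1$ steps suffice to reach a complete
intersection. This is clear for $t=1$. Let $t\geq2$. If $M$ has a nonzero
constant entry, then clearing its row and column gives
$I_t(M)=I_{t-1}(\overline M)$, with $\overline M$ of size $(m-1)\times(n-1)$. The
minors of $\overline M$ are scalar multiples of minors of $M$ of size one more.
So $\overline M$ is $(t-1)$-homogeneous, and we are done by induction.

Assume then that all entries lie in $\MM$. Let $P$ be the ideal of $t\times t$
minors of a generic $m\times n$ matrix whose first row is $\xi$. We have
$P\subseteq(y)$, and $P$ is $\xi$-linear by Remark~\ref{criterion}(i). To see
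that $M$ defines a specialization of $P$, we must check
Definition~\ref{special}(2). Consider the bipartite graph on the rows and
columns of $M$ whose edges are the nonzero entries. Call a cycle {\em
unbalanced} if the alternating sum of the degrees of its edges is not zero. A
shortest unbalanced cycle has no chord. If its length is $2k$, it gives a
$k\times k$ minor with exactly two nonzero terms, which have different degrees.
So $t$-homogeneity is equivalent to the absence of unbalanced cycles of length
at most $2t$. It implies that all nonzero terms of a $t\times t$ minor have the
same degree, as required.

Take $h=\min d_j$, and let $M'$ be $M$ with its first row replaced by $(u_j)$.
The alternating sums do not change, so $M'$ is $t$-homogeneous. It has a nonzero
constant entry. So $X'$ is determinantal with $t-1$ in place of $t$. It remains
to check that the scheme $Y$ of Theorem~\ref{pencil} is $G_0$. We have
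$\wD=R[z]/I_t(M_z)$, where $M_z$ is obtained by adding $(zu_j)$ to the first row
of $M$. A minimal prime of $I_Y$ does not contain $I_t(M)$. Hence it misses some
minor of size $t-1$ of the last $m-1$ rows. After inverting this minor,
$I_t(M_z)$ is generated by $(m-t+1)(n-t+1)=c$ elements. So $Y$ is generically a
complete intersection.
\end{proof}

For a degeneracy locus the bound in (i) equals $\dim V$. In characteristic zero,
if $X$ is reduced, normal, or smooth, then Remark~\ref{smooth} shows that all
the schemes of codimension $c$ in the chain have the same property.

\begin{cor}\label{glicci}
Let $X$ have the expected codimension and be defined by Schubert conditions on
homogeneous rectangular or alternating matrices, by minors of mixed size in a
two-sided ladder of a homogeneous matrix, or by an orbit closure for a quiver of
type $A$ as in Examples~\ref{examples}. If $X$ is generically Gorenstein, for
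instance reduced, then it is obtained from a linear variety by ascending
elementary G-biliaisons. In particular, $X$ is glicci.
\end{cor}

A scheme modelled on a Gorenstein variety is arithmetically Gorenstein, hence
$G_0$. Generic Pfaffian rings are Gorenstein \cite{KlL}, so the Pfaffian
analogue of Gorla's theorem needs no further hypothesis.

\begin{cor}\label{pfaff}
Let $I_X$ be generated by the $2t$-Pfaffians of a homogeneous alternating
$n\times n$ matrix, and let $X$ have codimension $\binom{n-2t+2}{2}$. Then $X$
is obtained from a linear variety by ascending elementary G-biliaisons.
\end{cor}

In view of Theorem~\ref{main}(iii), one may hope to remove the hypothesis from
part (ii). One may also hope to admit symmetric matrices. We conclude by showing
that neither is possible. The tool is that every ascending biliaison gives rise
to a family as in Section~2.

\begin{lemma}\label{converse}
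Suppose that the ACM scheme $X$ is obtained from some scheme by an ascending
elementary biliaison on $Y$. Then there is an $R$-linear map
$\theta:I_X/I_Y\to R/I_Y$ of degree $-1$ such that the standard graded ring
$$\wD=(R/I_Y)[z]/(f-z\theta(f)\;|\;f\in I_X/I_Y)$$
has the following properties.
\begin{itemize}
\item[(i)] The element $z$ is regular on $\wD$, and $\wD/z\wD=R/I_X$. So $\wD$
is Cohen-Macaulay. Its ideal in $R[z]$ is generated by lifts of the
$f-z\theta(f)$, where $f$ runs through homogeneous generators of $I_X$.
\item[(ii)] The morphism $\Spec\wD\to\Spec R/I_Y$ is an isomorphism over a dense
open set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be the isomorphism of Definition~\ref{bil}, multiplied by the
$(h-1)$-st power of a general linear form. Then $\wD$ is the cokernel of
$1-z\theta:(I_X/I_Y)[z]\to(R/I_Y)[z]$. If $zG=(1-z\theta)(F)$, then $F$ has no
constant term, so $G=(1-z\theta)(F/z)$. Hence $z$ is regular, and the statement
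on generators follows from Nakayama's Lemma. The image of $\theta$ contains a
regular element $g=\theta(f_0)$ of $R/I_Y$. Since $f\theta(f_0)=f_0\theta(f)$,
after inverting $g$ all the relations reduce to $z=f_0/g$. So
$\wD_g=(R/I_Y)_g$.
\end{proof}

\begin{ex}\label{fat}
Let $X\subset\PP^4$ be defined by
$$I_X=(x_1,x_2)^5+(x_3,x_4)^5.$$
The two summands are the ideals of maximal minors of $5\times6$ matrices
$M_1,M_2$ of linear forms. So $X$ is a degeneracy locus, of the expected
codimension $4$. It is also defined by two Schubert conditions on the single
matrix
$$\left[\begin{array}{ccc}M_1&1_5&0\\1_6&0&0\\0&0&M_2\end{array}\right].$$
We claim that {\em $X$ is not obtained from any scheme by an ascending
elementary G-biliaison}.

Let $Y,\theta,\wD$ be as in Lemma~\ref{converse}. Let $f_i=x_1^{5-i}x_2^i$, and
let $g_i\in R_4$ represent $\theta(f_i)$. The form $x_2g_i-x_1g_{i+1}$ lies in
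$(I_Y)_5\subseteq(I_X)_5$ and in $(x_1,x_2)$, hence in $K[x_1,x_2]$. Let
$\bar g_i$ be the sum of the terms of $g_i$ which are not in $K[x_1,x_2]$. Then
$x_2\bar g_i=x_1\bar g_{i+1}$ for $0\leq i\leq4$. So $x_1^5$ divides the quartic
$\bar g_0$, and all $\bar g_i$ vanish. Thus $g_i\in K[x_1,x_2]$, and the same
argument applies to $x_3,x_4$. It follows that
$$\wD=(D_1\otimes_{K[z]}D_2)[x_0],\qquad
D_1=K[x_1,x_2,z]/(f_i-zg_i\;|\;0\leq i\leq5),$$
with $D_2$ defined similarly. Each $D_j$ is a graded $K[z]$-module with $15$
minimal generators. It is free, because $z$ is regular on $\wD$.

Setting $z=1$ in $D_j$ gives a scheme $\Gamma_j\subset\Aff^2$ of length $15$,
whose equations vanish to order at least $4$ at the origin. It is not Gorenstein
there. Otherwise it would be a complete intersection at the origin, of length at
least $16$.

The components of $\Spec\wD$ correspond to the points
$(\gamma_1,\gamma_2)\in\Gamma_1\times\Gamma_2$. Such a component dominates a
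component of $\Spec R/I_Y$ exactly when $(\gamma_1,\gamma_2)\neq(0,0)$, since
this is when its image has dimension two. By Lemma~\ref{converse}(ii) such a
point exists, say with $\gamma_2\neq0$. Then $(0,\gamma_2)$ gives a component of
$Y$ along which $Y$ is not Gorenstein. This proves the claim.
\end{ex}

\begin{ex}\label{ribbon}
Let $q_1=x_0x_2$, $q_2=x_1^2$ and $q_3=x_2^2$. The quartic
$\Delta=q_1q_3-q_2^2$ is irreducible. Let $X\subset\PP^4$ be defined by
$$I_2\left[\begin{array}{ccc}0&x_3&x_4\\x_3&q_1&q_2\\x_4&q_2&q_3\end{array}
\right]=(x_3,x_4)^2+(x_3q_2-x_4q_1,\;x_3q_3-x_4q_2,\;\Delta).$$
As a module over $K[x_0,x_1,x_2]$, the quotient by this ideal is the direct sum
of the cokernels of a $1\times1$ and a $2\times2$ matrix, both of determinant
$\pm\Delta$. So $X$ is an ACM curve of degree $8$. It is a double structure on
the plane quartic $\Delta=0$, hence $G_0$. Its codimension $3$ is the expected
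one for a symmetric matrix. We claim that {\em $X$ is not obtained from any
scheme by an ascending elementary biliaison}, whether or not $Y$ is $G_0$.

Let $Y,\theta,\wD$ be as in Lemma~\ref{converse}. As in Example~\ref{fat},
$\theta$ maps $x_3^2,x_3x_4,x_4^2$ to linear forms in $x_3,x_4$. Let $D_1$ be the
quotient of $K[x_3,x_4,z]$ by the three corresponding quadrics $f-z\theta(f)$.
It is generated over $K[z]$ by $1,x_3,x_4$. These elements are linearly
independent in $\wD/z\wD$, so they are independent over $K[z]$ in $\wD$. Hence
$D_1\subseteq\wD$.

Let $W$ be an irreducible component of $\Spec\wD$, with its reduced structure.
It has dimension $3$, and it meets $z=0$ in the cone over the quartic. So
$\deg W\geq4$. Since $D_1$ is graded and finite over $K[z]$, there are
$\alpha,\beta\in K$ such that $W$ lies in the linear space $x_3=\alpha z$,
$x_4=\beta z$. It is a hypersurface in that space. Let the quadric $g$ represent
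$\theta(x_3q_2-x_4q_1)$. The cubic $x_3q_2-x_4q_1-zg$ vanishes on $W$, hence on
the whole linear space. This gives
$$\alpha q_2-\beta q_1=g(x_0,x_1,x_2,0,0).$$
So $\alpha$ and $\beta$ do not depend on $W$. Therefore $x_3-\alpha z$ and
$x_4-\beta z$ are nilpotent in $\wD$, hence in $D_1$. As
$D_1/(x_3,x_4)=K[z]$, we get $\alpha=\beta=0$.

By Lemma~\ref{converse}(ii), $Y$ is supported on the plane $x_3=x_4=0$. Its
multiplicity is that of $\wD$ along some $W$, which is at most $8/4=2$. An ACM
scheme of codimension $2$ and degree at most $2$ lies in a hyperplane. But $I_X$
contains no linear form, a contradiction.
\end{ex}

\begin{rmks}
(i) The symmetric $3\times3$ matrices of rank at most one form an open subset of
a Schubert variety in the Lagrangian Grassmannian. So Example~\ref{ribbon} rules
out the analogue of Theorem~\ref{main} in type $C$. G-biliaisons for symmetric
determinantal schemes are constructed in \cite{GoS}. Their heights are degrees
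of diagonal entries, and in our example the first diagonal entry has degree
zero.

(ii) Both examples concern biliaisons of positive height. We do not know whether
the hypothesis of Theorem~\ref{main}(ii) can be dropped if G-biliaisons of
height zero are allowed as well.
\end{rmks}

\end{document}
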